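\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Higgs production in association with squark pairs:\\[0.2cm]
the gluon-fusion cross section as a single integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We consider the production of a neutral or charged Higgs boson together with a squark and an antisquark in gluon fusion. The leading-order rates of these reactions have so far been obtained by numerical integration over the three-body phase space. We carry out three of the four non-trivial integrations analytically, for arbitrary values of the three masses and of the two squark widths. Firstly, we give the Dalitz density in closed form, in terms of four logarithms. Secondly, we show that the total partonic cross section is the integral of an explicit elementary one-form along the boundary of the Dalitz plot. When the heavier squark can decay into the lighter one and the Higgs boson, the same formula separates the rate into on-shell pair production times a branching ratio and a finite, width-independent remainder. The results hold throughout the parameter space of the Minimal Supersymmetric Standard Model and for each colour channel separately.
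\end{abstract}

\section{Introduction and motivation}

How strongly do squarks couple to Higgs bosons? In the Minimal Supersymmetric Standard Model (MSSM) the answer involves $\tan\beta$, the Higgsino mass $\mu$ and the trilinear soft terms, the same parameters that govern squark mixing. At a hadron collider these couplings enter, already at tree level, the reactions
\begin{equation}\label{proc}
g(p_1)+g(p_2)\longrightarrow \tilde q_\chi(p_3)+\tilde q'^{*}_{\chi'}(p_4)+\Phi(p_5),
\end{equation}
with $q,q'=t,b$, $\chi,\chi'=1,2$ and $\Phi=h,H,A,H^\pm$.

Dedes and Moretti \cite{DM} surveyed all of these channels in minimal Supergravity. They gave the ten tree amplitudes analytically and integrated their square by Monte Carlo methods, one parameter point at a time. The light spectra of that survey have since been overtaken by LHC data. It is therefore useful to know the rate as a function of arbitrary masses. In this paper we derive:
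\begin{enumerate}
\item the Dalitz density of (\ref{proc}) in closed form, eq.~(\ref{rho});
\item the total partonic cross section as a one-dimensional integral of elementary functions, eq.~(\ref{main}).
\end{enumerate}
Neither result involves an expansion in masses, widths or energy. Both cover Higgs-strahlung, resonant squark decay and their interference. The last two were included together with the first in Ref.~\cite{DM}, and we shall also show how to isolate the decay contribution.

As for earlier work, $\tilde t_1\tilde t_1^*h$ production was proposed by Djouadi, Kneur and Moultaka \cite{DKM1}. In Ref.~\cite{DKM2} they published the squared matrix element for equal squark masses and evaluated the hadronic rate as a six-dimensional Monte Carlo integral. Unequal masses and pseudoscalar production were treated in Refs.~\cite{short,DM}. B\'elanger, Boudjema and Sridhar \cite{BBS} avoided repeated integrations by fitting a polynomial to their numerical rates, and a later collider study is Ref.~\cite{CKO}. Tree amplitudes with a pair of coloured scalars, a Higgs boson and gluons have also appeared in work on loop amplitudes \cite{Budge} and on form factors \cite{LY}. Automated programs now simulate Supersymmetric processes numerically, including QCD corrections \cite{auto}. We know of no analytic integration of (\ref{proc}) in the literature.

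The closest analytic results concern other processes. When the final state is produced by one $s$-channel vector boson, as in $e^+e^-$ annihilation, the Dalitz density is a rational function. In gluon fusion the squark exchanges make the angular integrals transcendental. Lee, Lyubyakin and Stotsky \cite{LLS} obtained total Born cross sections for $e\gamma\to eX\bar X$, with $X=\mu,\gamma,e$, by multiloop methods. The volume of three-body phase space with three different masses is known in terms of elliptic integrals \cite{DD}.

Our tools are standard. Angular integrals of the type we need are familiar from QCD calculations \cite{angular}, and Stokes' theorem has been applied to two-particle cuts by Mastrolia \cite{Mastrolia}. What makes them sufficient here is a kinematic fact: each logarithm in the Dalitz density depends only on one of the two squark virtualities, on their sum, or on their product.

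The paper is organised as follows. Sect.~\ref{sec:calc} sets up the calculation and Sect.~\ref{sec:model} specifies its inputs. Sect.~\ref{sec:results} contains the results and some analytic checks, and Sect.~\ref{sec:concl} our conclusions. The amplitudes and their angular averages are worked out in the Appendix.

\section{Calculation}\label{sec:calc}

We work in the partonic centre-of-mass frame, measure momenta in units of $\sqrt{\hat s}$ and write $r_i=m_i^2/\hat s$ for $i=3,4,5$. All three masses are non-zero. Charge conjugation allows us to take $m_3\ge m_4$. As Dalitz variables we use the squark virtualities
\begin{equation}
x=(p_4+p_5)^2-r_3,\qquad y=(p_3+p_5)^2-r_4 ,
\end{equation}
so that $e\equiv2E_3=1-x$ and $f\equiv2E_4=1-y$. With $c=r_5-r_3-r_4$, the condition $p_5^2=r_5$ gives
\begin{align}
V&\equiv2(E_3E_4-\vec p_3\cdot\vec p_4)=1+c-x-y,\label{V}\\
W&\equiv2(E_3E_4+\vec p_3\cdot\vec p_4)=ef-V=xy-c,\label{W}\\
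G&\equiv4|\vec p_3\times\vec p_4|^2=WV-r_3f^2-r_4e^2+4r_3r_4 .\label{G}
\end{align}
On the Dalitz region $D$, boundary included, one has
\begin{equation}\label{pos}
e,\,f,\,V,\,W>0,\qquad x+y=2E_5>0,\qquad y>0,\qquad xy<1 .
\end{equation}
Here $y\ge(\sqrt{r_3}+\sqrt{r_5})^2-r_4>0$ follows from $m_3\ge m_4$. The variable $x$ changes sign inside $D$ when $m_3>m_4+m_5$ and $\sqrt{\hat s}>2m_3$.

We hold the final state fixed and average over the beam direction, an operation denoted by $\av{\cdots}$. Let $\lambda$ be the squark-squark-Higgs coupling. The Appendix shows that the squared matrix element, summed over final and averaged over initial colours and helicities, obeys
\begin{equation}\label{M2}
\av{\overline{|\mathcal M|^2}}=\frac{g_s^4|\lambda|^2}{24\,\hat s^2}\,\rho(x,y),\qquad
\rho=\kappa N-\tilde N,\qquad\kappa=8 .
\end{equation}
The function $N$ comes from the square of one colour-ordered amplitude and $\tilde N$ from the interference of the two orderings. We keep $\kappa$ as a symbol, so that both can be recovered from $\rho$. The flux factor is $1/(2\hat s)$ and the phase space is $\hat s\,dx\,dy/(128\pi^3)$. Hence
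\begin{equation}\label{sigma}
\hat\sigma=\sigma_0\int_D\rho\;dx\,dy,\qquad
\sigma_0=\frac{\alpha_{\rm s}^2|\lambda|^2}{384\pi\,\hat s^2}.
\end{equation}

The angular average produces the functions
\begin{align}
\ell_3(e)&=\frac1{\sqrt{e^2-4r_3}}\ln\frac{e+\sqrt{e^2-4r_3}}{e-\sqrt{e^2-4r_3}},\\
J(W)&=\frac1{\sqrt{W^2-4r_3r_4}}\ln\frac{W+\sqrt{W^2-4r_3r_4}}{W-\sqrt{W^2-4r_3r_4}},
\end{align}
together with $\ell_4(f)$, defined like $\ell_3(e)$, and $\bar J\equiv J(V)$. The symbol $J$ alone means $J(W)$. These functions are analytic for positive argument, also where the square roots vanish. A prime denotes differentiation with respect to $e$, $f$ or $W$, as appropriate, at fixed masses. No new functions arise in this way, because
\begin{equation}\label{ode}
\begin{gathered}
(e^2-4r_3)\ell_3'=2-e\ell_3,\qquad (W^2-4r_3r_4)J'=2-WJ,\\
(W^2-4r_3r_4)J''=-J-3WJ' .
\end{gathered}
\end{equation}

\section{The model and its parameters}\label{sec:model}

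We consider the same ten graphs of order $g_s^2\lambda$ as Ref.~\cite{DM}. The coupling $\lambda$ is the coefficient of $-\tilde q_\chi^\dagger\tilde q'_{\chi'}\Phi$ in the Lagrangian. In the normalisation of the Appendix of that paper, $\lambda=g_W\lambda_{\Phi\tilde q_\chi\tilde q'_{\chi'}}$. The Supersymmetric parameters enter only through $|\lambda|$, the three masses and the squark widths $\Gamma_3$ and $\Gamma_4$. We assume nothing about universality or CP conservation. If the charge-conjugate final state is distinct from (\ref{proc}), its equal rate has to be added.\footnote{Quark annihilation through an $s$-channel gluon, also considered in Ref.~\cite{DKM2}, is much simpler. The spatial part of the squark current is $2(\vec p_3u_3-\vec p_4u_4^*)$, in the notation of eq.~(\ref{u}). Eq.~(\ref{sigma}) then applies with the rational density $\frac{16}{9}[(e^2-4r_3)|u_3|^2+(f^2-4r_4)|u_4|^2-2(W-V)\re u_3u_4]$.}

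We introduce fixed widths in the gauge-invariant helicity amplitudes (\ref{t0}) and (\ref{t2}). That is, we replace their poles $1/x$ and $1/y$ by $1/(x+i\gamma_3)$ and $1/(y+i\gamma_4)$, where $\gamma_i=m_i\Gamma_i/\hat s$. It is convenient to define
\begin{equation}\label{u}
\xi=-i\gamma_3,\qquad\zeta=i\gamma_4,\qquad u_3=\frac1{x-\xi},\qquad u_4=\frac1{y-\zeta},
\end{equation}
so that the two propagators are $u_3$ and $u_4^*$. Either width may vanish, except that $\gamma_3>0$ is needed if $x$ has a zero on $D$.

In Ref.~\cite{DM} the widths are inserted graph by graph. For polarisations transverse to the beams, this replaces the term $-1$ in eq.~(\ref{t0}) by $-\frac12(xu_3+yu_4^*)$ and changes nothing else. The two conventions coincide at zero width. On resonance, where $\int_D\rho$ is of order $1/\gamma_3$, they differ in this integral by $O(\gamma_3+\gamma_4)$.

Below, the \emph{mirror image} of an expression is obtained by the exchanges $3\leftrightarrow4$, $x\leftrightarrow y$, $e\leftrightarrow f$ and $\xi\leftrightarrow\zeta$. They leave $V$, $W$, $G$, $J$ and $\bar J$ unchanged.

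\section{Results}\label{sec:results}

We first give the Dalitz density, in Subsect.~\ref{sec:density}, and then integrate it, in Subsect.~\ref{sec:total}. Subsect.~\ref{sec:res} deals with spectra for which a squark decay is open. Subsect.~\ref{sec:limits} discusses two limits, which also serve as checks.

\subsection{The Dalitz density}\label{sec:density}

We insert eqs.~(\ref{N0})--(\ref{Nt34}) of the Appendix into $\rho=\kappa N-\tilde N$ and sort the terms by the logarithm they contain. This yields
\begin{equation}\label{rho}
\rho=\re\big[\cA_3+u_4\cB_3+\cA_4+u_3\cB_4+\rho_W+\rho_V\big],
\end{equation}
where
\begin{align}
\cA_3&=\tfrac12(3\kappa-1)-\kappa e\ell_3
 +u_3\big[4\kappa e-\kappa e^2\ell_3-2(\kappa+1)r_3\ell_3\big]+|u_3|^2R_3,\\
\cB_3&=-\kappa ef\ell_3-\tfrac12(\kappa+1)(W-V)(e\ell_3)'\nonumber\\
 &\quad+u_3\big[\kappa\,n_3(W,V)-n_3(V,W)\big],\\
\rho_W&=\kappa\big[U(WJ)'-(1+eu_3+fu_4)W^2J'+GWJ''+u_3u_4W^2J\big]\nonumber\\
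 &\quad+\frac{U}{ef}\,WJ,\\
\rho_V&=-\Big[\frac U{ef}+u_3u_4V\Big]V\bar J .
\end{align}
The functions $\cA_4$ and $\cB_4$ are the mirror images of $\cA_3$ and $\cB_3$. We have abbreviated
\begin{align}
U&=V+2r_3fu_3+2r_4eu_4,\\
R_3(e)&=\kappa\Big[\frac{e^2+11r_3}{3}-2r_3e\ell_3\Big]-\frac{e^2-10r_3}6-\frac{4r_3^2\ell_3}{e},\label{R}\\
n_3(W,V)&=\frac{11W-4ef}6-2We\ell_3+\Big(\frac{e^2}2+r_3\Big)f\ell_3\nonumber\\
&\quad-\Big(\frac{e^2}2-r_3\Big)(W-V)\ell_3' .\label{n}
\end{align}

The individual colour channels follow at once. The singlet, symmetric-octet and antisymmetric-octet parts of the product of two generators are $\delta^{AB}/3$, $d^{ABC}t^C$ and $if^{ABC}t^C$. Their squares, summed over all colours, are $8/3$, $20/3$ and $12$. The first two multiply half the sum of the ordered amplitudes and the third half their difference. Their contributions to $\rho$ are thus
\begin{equation}
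\rho_{\bf1}=N+\tilde N,\qquad
\rho_{{\bf8}_S}=\tfrac52(N+\tilde N),\qquad
\rho_{{\bf8}_A}=\tfrac92(N-\tilde N).
\end{equation}
Here $N+\tilde N=-\rho|_{\kappa=-1}$ and $N-\tilde N=\rho|_{\kappa=1}$. For neutral $\Phi$, the rate in photon-photon collisions is obtained by replacing $\alpha_{\rm s}^2\rho$ with $288\,e_q^4\alpha_{\rm em}^2(N+\tilde N)$, where $e_q$ is the squark charge.

\subsection{The total cross section}\label{sec:total}

We now construct a one-form $\omega$ whose exterior derivative is the square bracket in eq.~(\ref{rho}) times $dx\wedge dy$. Each term will be integrated along the curves on which its logarithm is constant.

\subsubsection{Terms with $\ell_3$ and $\ell_4$}

The function $\cA_3$ depends on $x$ only. By eqs.~(\ref{V}) and (\ref{W}), $\cB_3$ is linear in $y$ at fixed $x$, so that $u_4\cB_3=\partial_y\cB_3+u_4\,\cB_3|_{y=\zeta}$. We define, with principal branches,
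\begin{equation}
L_x=\ln(x-\xi),\qquad L_y=\ln(y-\zeta),
\end{equation}
and
\begin{equation}\label{O34}
\Omega_3=(\cA_3+\partial_y\cB_3)\,y+\cB_3|_{y=\zeta}\,L_y,\qquad
\Omega_4=(\cA_4+\partial_x\cB_4)\,x+\cB_4|_{x=\xi}\,L_x .
\end{equation}
Then $\partial_y\Omega_3=\cA_3+u_4\cB_3$ and $\partial_x\Omega_4=\cA_4+u_3\cB_4$.

\subsubsection{Terms with $J(V)$}

The operator $\partial_y-\partial_x$ annihilates $V$, $x+y$ and $e+f$. It maps $\ln e$, $-\ln f$, $-L_x$ and $L_y$ to $1/e$, $1/f$, $u_3$ and $u_4$. We also have the partial fractions
\begin{equation}\label{pf}
\begin{aligned}
\frac1{ef}&=\frac{1/e+1/f}{e+f},&\qquad
u_3u_4&=\frac{u_3+u_4}{x+y-\xi-\zeta},\\
\frac{u_3}e&=\frac{u_3+1/e}{1-\xi},&
\frac{u_4}f&=\frac{u_4+1/f}{1-\zeta}.
\end{aligned}
\end{equation}
It follows that $(\partial_y-\partial_x)\Omega_V=\rho_V$ for
\begin{equation}\label{OV}
\Omega_V=-V\bar J\left[\frac{V\ln(e/f)}{e+f}+2r_3\frac{\ln e-L_x}{1-\xi}
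+2r_4\frac{L_y-\ln f}{1-\zeta}+\frac{V(L_y-L_x)}{x+y-\xi-\zeta}\right].
\end{equation}

\subsubsection{Terms with $J(W)$}

Since $W=xy-c$, the operator $\cD=x\partial_x-y\partial_y$ annihilates every function of $W$. We therefore only need primitives $\cP[g]$ of the rational coefficients in $\rho_W$, defined by $\cD\,\cP[g]=g$. Set $\Lambda=-\ln y$, so that $\cD\Lambda=1$. A monomial $x^jy^k$ has primitive $x^jy^k/(j-k)$ for $j\ne k$ and $(xy)^j\Lambda$ for $j=k$. For the propagators we use Tab.~\ref{tab}. Its entries follow from
\begin{equation}
\begin{gathered}
\cD\ln[y(x-\xi)]=\xi u_3,\qquad \cD\ln(1-\zeta/y)=-\zeta u_4,\\
1+\xi u_3+\zeta u_4=(xy-\xi\zeta)\,u_3u_4 .
\end{gathered}
\end{equation}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{|c|c|cl|}\hline
g&\cP[g]&\multicolumn{2}{c|}{\cP[g]\ \text{for vanishing width}}\\\hline
u_3&\xi^{-1}\ln[y(x-\xi)]&-1/x&(\gamma_3=0)\\
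yu_3&\xi^{-1}(xy\,\cP[u_3]+y)&-y/(2x)&(\gamma_3=0)\\
u_4&-\zeta^{-1}\ln(1-\zeta/y)&1/y&(\gamma_4=0)\\
xu_4&\zeta^{-1}(xy\,\cP[u_4]-x)&x/(2y)&(\gamma_4=0)\\
u_3u_4&\dfrac1{xy-\xi\zeta}\ln\dfrac{y-xy/\xi}{y-\zeta}&-\dfrac{L_y}{xy}&(\gamma_3=0)\\[0.2cm]\hline
\end{array}
\]
\caption{Primitives with respect to $\cD=x\partial_x-y\partial_y$. All logarithms are taken on the principal branch.}\label{tab}
\end{table}

We also have $\cD\ln(ye)=-1/e$, $\cD\ln(f/y)=1/f$ and $\cD\ln[f/(ye)]=(1-xy)/(ef)$. Together with $V/(ef)=1-W/(ef)$ and eq.~(\ref{pf}), these give
\begin{align}
\cP[U]&=(1+c)\Lambda-x+y+2r_3\big(\cP[u_3]-\cP[yu_3]\big)\nonumber\\
&\quad+2r_4\big(\cP[u_4]-\cP[xu_4]\big),\\
\cP[G]&=\big[(1+c)W-r_3-r_4+4r_3r_4\big]\Lambda+(2r_4-W)x-(2r_3-W)y\nonumber\\
&\quad-\tfrac12r_4x^2+\tfrac12r_3y^2,\\
\cP\Big[\frac U{ef}\Big]&=\Lambda-\frac{W}{1-xy}\ln\frac f{ye}
+2r_3\frac{\cP[u_3]-\ln(ye)}{1-\xi}+2r_4\frac{\cP[u_4]+\ln(f/y)}{1-\zeta}.
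\end{align}
Finally, $1+eu_3+fu_4=(1-\xi)u_3+(1-\zeta)u_4-1$. Hence $\cD\,\Omega_W=\rho_W$ for
\begin{align}\label{OW}
\Omega_W&=\kappa\Big\{\cP[U]\,(WJ)'-\big((1-\xi)\cP[u_3]+(1-\zeta)\cP[u_4]-\Lambda\big)W^2J'\nonumber\\
&\qquad\ +\cP[G]\,WJ''+\cP[u_3u_4]\,W^2J\Big\}+\cP\Big[\frac U{ef}\Big]WJ .
\end{align}

\subsubsection{The boundary integral}

For any function $F$, eqs.~(\ref{V}) and (\ref{W}) imply
\begin{equation}
d(F\,dW)=\cD F\;dx\wedge dy,\qquad d(F\,dV)=(\partial_y-\partial_x)F\;dx\wedge dy .
\end{equation}
The form
\begin{equation}\label{omega}
\omega=-\Omega_3\,dx+\Omega_4\,dy+\Omega_W\,dW+\Omega_V\,dV
\end{equation}
therefore satisfies $\re d\omega=\rho\,dx\wedge dy$.

To apply Stokes' theorem we must check that $\omega$ is regular on all of $D$. By (\ref{pos}), the quantities $e$, $f$, $y$, $1-xy$ and $x+y-\xi-\zeta$ do not vanish, and $y-\zeta$ has a positive real part. For $\gamma_3>0$, $x-\xi$ lies in the upper half-plane. For $\gamma_3=0$, $x$ has a fixed sign by assumption, so $L_x$ is again regular. There remains the last entry of Tab.~\ref{tab} for $\gamma_3>0$. The argument of its logarithm is a ratio of two numbers with real part $y>0$, so it avoids the cut. It equals
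\[
1+\frac{\xi\zeta-xy}{\xi(y-\zeta)},
\]
so the logarithm vanishes at $xy=\xi\zeta$ and cancels the apparent pole. Thus $\omega$ is real-analytic on $D$, and we obtain our main result,
\begin{equation}\label{main}
\boxed{\;\hat\sigma(gg\to\tilde q_\chi\tilde q'^*_{\chi'}\Phi)
=\frac{\alpha_{\rm s}^2|\lambda|^2}{384\pi\,\hat s^2}\;\re\oint_{\partial D}\omega\;}
\end{equation}
The boundary is traversed anticlockwise in the $(x,y)$ plane, and $\omega$ is given by eqs.~(\ref{O34}), (\ref{OV}), (\ref{OW}) and (\ref{omega}) with $\kappa=8$.

The boundary has an elementary parametrisation. On it the three final momenta are collinear. Let $\theta$ be the rapidity of the Higgs boson along their common axis and $\eta$ that of the squark relative to the antisquark. The two expressions for $(p_3+p_4)^2$ must agree:
\begin{equation}
1+r_5-2\sqrt{r_5}\cosh\theta=r_3+r_4+2\sqrt{r_3r_4}\cosh\eta .
\end{equation}
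With $\Delta^2=(1-\sqrt{r_5})^2-(\sqrt{r_3}+\sqrt{r_4})^2$, the solution is
\begin{equation}\label{par1}
\sinh\frac\theta2=\frac{\Delta\sin\varphi}{2\,r_5^{1/4}},\qquad
\sinh\frac\eta2=\frac{\Delta\cos\varphi}{2\,(r_3r_4)^{1/4}} .
\end{equation}
The light-cone momenta $X=E+p_\parallel$ of the two squarks are then
\begin{equation}
X_3=\frac{\sqrt{r_3}\,\big(1-\sqrt{r_5}\exp\theta\big)}{\sqrt{r_3}+\sqrt{r_4}\exp(-\eta)},\qquad
X_4=1-\sqrt{r_5}\exp\theta-X_3,
\end{equation}
and
\begin{equation}\label{par3}
x=1-X_3-\frac{r_3}{X_3},\qquad y=1-X_4-\frac{r_4}{X_4}.
\end{equation}
The values $\varphi$ and $\pi-\varphi$ give the two ends of a chord of constant $V$, so $0\le\varphi<\pi$ covers $\partial D$ once. At $\varphi=0$ the sum $x+y$ is minimal and $x-y$ is increasing, so the orientation is anticlockwise.

The shift $\varphi\to\varphi+\pi$ merely reverses the axis. The integrand of (\ref{main}) is therefore analytic and $\pi$-periodic in $\varphi$, and the trapezoidal rule converges geometrically on it \cite{TW}.

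Note that $X_3$ and $X_4$ lie on the cubic
\[
\frac{r_3}{X_3}+\frac{r_4}{X_4}+\frac{r_5}{1-X_3-X_4}=1,
\]
the elliptic curve of the two-loop sunrise graph \cite{ABW}. On it all four square roots become rational, since
\[
W=X_3X_4+\frac{r_3r_4}{X_3X_4},\qquad V=\frac{r_4X_3}{X_4}+\frac{r_3X_4}{X_3}.
\]
Each term of $\omega$ is a rational form on this curve times at most two logarithms. As even the area of $D$ is elliptic \cite{DD}, we do not expect the last integral to be elementary, although we have not proved this.

\subsection{Resonant spectra}\label{sec:res}

Suppose that $m_3>m_4+m_5$ and $\sqrt{\hat s}>2m_3$, as can happen for $\tilde t_2\tilde t_1^*h$. The line $x=0$ then crosses $D$ along a chord of length $2\beta k/m_3$. Here $\beta=\sqrt{1-4r_3}$, and $k$ is the momentum of either product in the rest frame of the decay $\tilde q_\chi\to\tilde q'_{\chi'}\Phi$, in the same units as $m_3$.

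For an integrable function $g$ which is smooth near $x=0$,
\begin{align}
\int\frac{g\,dx}{x^2+\gamma^2}&=\frac{\pi g(0)}\gamma+\re\int\frac{g\,dx}{(x+i0)^2}+O(\gamma),\\
\int\frac{g\,dx}{x+i\gamma}&=\int\frac{g\,dx}{x+i0}+O(\gamma).
\end{align}
Both follow by expanding $\int g\,dx/(x+i\gamma)$ about $\gamma=0^+$. We apply them to eq.~(\ref{rho}) after integration over $y$. Since $y$ is bounded away from zero, $u_4=1/y+O(\gamma_4)$.

The only term of order $1/\gamma_3$ comes from $|u_3|^2R_3$ and equals $2\pi\sigma_0R_3(1)\beta k/(m_3\gamma_3)$. For $\kappa=8$, eq.~(\ref{R}) gives
\begin{equation}\label{pair}
\frac{\pi\alpha_{\rm s}^2\beta}{24\hat s}R_3(1)=\frac{\pi\alpha_{\rm s}^2}{\hat s}
\left[\beta\Big(\frac5{48}+\frac{31r_3}{24}\Big)-\Big(\frac{2r_3}3+\frac{r_3^2}6\Big)\ln\frac{1+\beta}{1-\beta}\right].
\end{equation}
This is the known Born cross section $\hat\sigma_{\rm pair}$ for $gg\to\tilde q_\chi\tilde q_\chi^*$ \cite{BKPSZ}. The partial width of the decay is $\Gamma_\Phi=|\lambda|^2k/(8\pi m_3^2)$, so the term in question is exactly $\hat\sigma_{\rm pair}\Gamma_\Phi/\Gamma_3$.

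The terms of order zero are the real part of the integral of the zero-width density, with $x$ passing above the origin on a small semicircle. The ends $y_\pm(x)$ of the chords are analytic near $x=0$, so the region $D$ can be deformed along with $x$. The form $\omega^{(0)}$, obtained by setting both widths to zero, is holomorphic on the deformed part. Stokes' theorem applies again and gives
\begin{equation}\label{split}
\hat\sigma=\hat\sigma_{\rm pair}\frac{\Gamma_\Phi}{\Gamma_3}
+\sigma_0\left[\re\oint_{\partial D}\omega^{(0)}\Big|_{x\to x+i0}+O(\gamma_3+\gamma_4)\right].
\end{equation}
The integral is a Hadamard finite part at the two values of $\varphi$ where $x=0$.

The second term contains Higgs-strahlung, the off-shell tail of the resonance and their interference. It does not depend on the widths, nor on which of the two conventions of Sect.~\ref{sec:model} is used, and it need not be positive. It can be added, without double counting, to a simulation of on-shell squark pairs with subsequent decays. The expansion (\ref{split}) holds at fixed masses and $\hat s$. Near $m_3=m_4+m_5$ or $\sqrt{\hat s}=2m_3$ it is not uniform, and eq.~(\ref{main}) should be used instead.

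\subsection{Threshold and heavy squarks}\label{sec:limits}

In this Subsection both widths are zero. At threshold, $\sqrt{\hat s}=M\equiv m_3+m_4+m_5$, all final particles are at rest. The amplitudes (\ref{t0}) and (\ref{t2}) then give directly
\begin{equation}\label{rhothr}
\rho=\frac{7(x+y)^2}{4x^2y^2}=\frac{7M^2m_5^2}{[m_5^2-(m_3-m_4)^2]^2},
\end{equation}
provided that $m_5\neq m_3-m_4$. The non-relativistic area of $D$ is $2\pi(\sqrt{\hat s}/M-1)^2\sqrt{m_3m_4m_5/M^3}$. Hence, to leading order in $\sqrt{\hat s}-M$,
\begin{equation}
\hat\sigma\simeq\frac{7\alpha_{\rm s}^2|\lambda|^2}{192M^4}\,
\frac{m_5^2\,(\sqrt{\hat s}-M)^2}{[m_5^2-(m_3-m_4)^2]^2}\sqrt{\frac{m_3m_4m_5}{M^3}} .
\end{equation}

Eq.~(\ref{rhothr}) provides a test of eq.~(\ref{rho}) that can be done by hand. Take $(m_3,m_4,m_5)=(2,1,2)\sqrt{\hat s}/5$. The terms $\cA_3$, $u_4\cB_3$, $\cA_4$, $u_3\cB_4$ and $\rho_W+\rho_V$ are
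\[
\frac{103}2,\qquad-\frac{46}3,\qquad\frac{17}{18},\qquad-\frac{206}3,\qquad\frac{328}3 .
\]
Their sum is $700/9$, in agreement with (\ref{rhothr}).

The limit suggested by present bounds on $\tilde t_1\tilde t_1^*h$ is $m_3=m_4=m\gg m_5$, at fixed $r=m^2/\hat s<1/4$. At $x=y=r_5=0$ one has $e=f=1$, $W=2r$ and $V=1-2r$. Using (\ref{ode}), eqs.~(\ref{N33}), (\ref{N34}), (\ref{Nt33}) and (\ref{Nt34}) give there $N_{34}=2N_{33}$ and $\tilde N_{34}=2\tilde N_{33}$. Moreover $x,y\ge r(x+y)$ and $r_5\le(x+y)^2/4$ on $D$. Therefore
\begin{equation}
\rho=R_3(1)\Big(\frac1x+\frac1y\Big)^2+O\Big(\frac1{x+y}\Big),
\end{equation}
which is the eikonal form required for a soft scalar.

At fixed $x+y\ge2\sqrt{r_5}$, the ratio $x/(x+y)$ ranges between $\frac12(1\pm\beta_{34}\beta_5)$. Here $\beta_5$ is the velocity of the Higgs boson and $\beta_{34}$ that of the squarks in their own rest frame. Integrating, we find
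\begin{equation}
\frac{\hat\sigma}{\hat\sigma_{\rm pair}}=\frac{|\lambda|^2}{8\pi^2m^2}
\left[\Big(1+\frac{1-\beta^2}{2\beta}\ln\frac{1+\beta}{1-\beta}\Big)\ln\frac m{m_5}+O(1)\right].
\end{equation}
For squarks around 1 TeV the logarithm is only about 2. The remaining terms, all contained in eq.~(\ref{main}), then cannot be assumed small.

\section{Conclusions}\label{sec:concl}

We have obtained the leading-order Dalitz density for gluon fusion into a squark, an antisquark and a Higgs boson in closed form, and have reduced the total partonic cross section to the single integral (\ref{main}). The four-dimensional phase-space integration of earlier studies is thereby replaced with an integral of a periodic elementary function over one angle.

The same formula covers every channel considered in Ref.~\cite{DM}, for any masses and widths and for each colour state of the squark pair. For resonant spectra it yields the separation (\ref{split}) of the decay contribution from the rest.

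Our results concern the Born term only, to which QCD corrections have to be added. We have tested them against the squark-pair cross section and the threshold and soft-Higgs limits. We have not made a numerical comparison with a Monte Carlo program, and we give no hadronic rates. These require the usual convolution of eq.~(\ref{main}) with the gluon luminosity.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

\subsection*{Helicity amplitudes}

Let $p_{1,2}=\frac12(1,\pm\vec n)$ and define
\begin{equation}
\begin{aligned}
a&=2p_2\cdot p_3=E_3+\vec p_3\cdot\vec n,&\qquad\bar a&=2p_1\cdot p_3=e-a,\\
b&=2p_1\cdot p_4=E_4-\vec p_4\cdot\vec n,&\bar b&=2p_2\cdot p_4=f-b .
\end{aligned}
\end{equation}
We write the components of $\vec p_3$ and $\vec p_4$ transverse to $\vec n$ as complex numbers $p$ and $q$. Then
\begin{equation}\label{PQ}
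\begin{gathered}
P\equiv|p|^2=a\bar a-r_3,\qquad Q\equiv|q|^2=b\bar b-r_4,\\
\tau\equiv2\,\re pq^*=W-\bar ab-a\bar b=ab+\bar a\bar b-V .
\end{gathered}
\end{equation}

Up to a phase, the amplitude is $(g_s^2\lambda/\hat s)(t^At^BT_1+t^Bt^AT_2)$, where $T_2$ follows from $T_1$ by exchanging the gluons. We choose both polarisation vectors orthogonal to $p_1$ and $p_2$. The graphs listed in the Appendix of Ref.~\cite{DM} then give
\begin{align}
T_1&=\frac{4(\varepsilon_1\cdot p_4)(\varepsilon_2\cdot p_4)}{by}
+\frac{4(\varepsilon_1\cdot p_3)(\varepsilon_2\cdot p_3)}{ax}
+\frac{4(\varepsilon_1\cdot p_4)(\varepsilon_2\cdot p_3)}{ab}\nonumber\\
&\quad+\varepsilon_1\cdot\varepsilon_2\left[\frac{1-b+\bar b}y+\frac{1+\bar a-a}x\right].
\end{align}
The first line comes from the squark exchanges and the second from the quartic and three-gluon vertices. Since $x=1-a-\bar a$ and $y=1-b-\bar b$, the square bracket equals $2+2\bar b/y+2\bar a/x$.

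Take $\vec\varepsilon_1=(1,i)/\sqrt2$ in the transverse plane. The choices $\vec\varepsilon_2=\vec\varepsilon_1^{\,*}$ and $\vec\varepsilon_2=\vec\varepsilon_1$ correspond to angular momentum 0 and 2 along the beam. Using (\ref{PQ}), they give $T_1=2t_0$ and $T_1=2t_2$, with
\begin{align}
t_0&=-1+\frac{qp^*}{ab}-\frac{r_3}{ax}-\frac{r_4}{by},\label{t0}\\
t_2&=\frac{qp}{ab}+\frac{p^2}{ax}+\frac{q^2}{by}.\label{t2}
\end{align}
The amplitudes $\bar t_0$ and $\bar t_2$ of the other ordering follow from $a\to\bar a$ and $b\to\bar b$, together with $qp^*\to pq^*$ in $t_0$. The other two helicity configurations follow from $p\to p^*$ and $q\to q^*$.

We now insert the widths and define the sums over the four helicity configurations
\[
S=\tfrac12\sum|t|^2,\qquad \tilde S=\tfrac12\sum\re t\,\bar t^{\,*},
\]
with $N=\av S$ and $\tilde N=\av{\tilde S}$. The reflection $\vec n\to-\vec n$ exchanges barred and unbarred variables, so both orderings have the same average square. The colour factors are $16/3$ for a square and $-2/3$ for the interference, and the initial-state average is $1/256$. Thus
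\[
\av{\overline{|\mathcal M|^2}}=\frac{g_s^4|\lambda|^2}{256\,\hat s^2}\;8\left(\frac{32}3N-\frac43\tilde N\right),
\]
which is eq.~(\ref{M2}).

Terms odd under $p,q\to p^*,q^*$ cancel in the helicity sums. Hence
\begin{equation}
S=S_0+S_3\,\re u_3+S_4\,\re u_4+S_{33}|u_3|^2+S_{44}|u_4|^2+S_{34}\,\re(u_3u_4),
\end{equation}
and likewise for $\tilde S$, $N$ and $\tilde N$. With $2\,\re(pq^*)^2=\tau^2-2PQ$, the coefficients are
\begin{align}
S_0&=1-\frac\tau{ab}+\frac{2PQ}{a^2b^2},&
\tilde S_0&=1-\frac\tau2\Big(\frac1{ab}+\frac1{\bar a\bar b}\Big)+\frac{\tau^2}{2a\bar ab\bar b},\nonumber\\
S_3&=\frac{2r_3}a+\frac{\tau(P-r_3)}{a^2b},&
\tilde S_3&=\frac{r_3e}{a\bar a}+\frac{\tau f(P-r_3)}{2a\bar ab\bar b},\nonumber\\
S_{33}&=\frac{r_3^2+P^2}{a^2},&
\tilde S_{33}&=\frac{r_3^2+P^2}{a\bar a},\nonumber\\
S_{34}&=\frac{2r_3r_4+\tau^2-2PQ}{ab},&
\tilde S_{34}&=\frac{2r_3r_4+\tau^2-2PQ}2\Big(\frac1{a\bar b}+\frac1{\bar ab}\Big).\label{S}
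\end{align}
Those with indices 4 and 44 are the mirror images, with $a\leftrightarrow b$ and $P\leftrightarrow Q$.

\subsection*{Angular averages}

Direct integration gives
\begin{equation}
\begin{gathered}
\av{1/a}=\ell_3,\qquad\av{1/a^2}=1/r_3,\qquad\av a=e/2,\qquad\av{a^2}=(e^2-r_3)/3,\\
\av{ab}=(2ef-W)/6,\qquad\av{b/a}=\tfrac12\big[f\ell_3-(W-V)\ell_3'\big].
\end{gathered}
\end{equation}
In the last average only the component of $\vec p_4$ along $\vec p_3$ contributes, and $\vec p_3\cdot\vec p_4/|\vec p_3|^2=(W-V)/(e^2-4r_3)$. A Feynman parameter gives
\begin{equation}\label{Fey}
\Big\langle\frac1{ab}\Big\rangle=\int_0^1\frac{dz}{z^2r_3+(1-z)^2r_4+z(1-z)W}=J,\qquad
\Big\langle\frac1{a\bar b}\Big\rangle=\bar J .
\end{equation}

Higher powers follow by differentiating with respect to $E_3$ and $E_4$ at fixed three-momenta. These derivatives act as $e\partial_{r_3}+f\partial_W$ and $f\partial_{r_4}+e\partial_W$. Eq.~(\ref{Fey}) shows that $\partial_{r_3}\partial_{r_4}J=J''$. Also, $\sqrt{r_3r_4}\,J$ depends only on $W/\sqrt{r_3r_4}$, so that $2r_3\partial_{r_3}J=-(WJ)'$. Writing $K=r_4e^2+r_3f^2=WV+4r_3r_4-G$, we find
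\begin{align}
2r_3\Big\langle\frac1{a^2b}\Big\rangle&=e(WJ)'-2r_3fJ',\\
2r_3r_4\Big\langle\frac1{a^2b^2}\Big\rangle&=4r_3r_4(efJ''+J')-K(WJ)''\nonumber\\
&=VJ+(WV-4r_3r_4)J'+G(WJ)'' .
\end{align}
The last step uses $ef=W+V$ and eq.~(\ref{ode}).

Set $\Sigma=e\ell_3+f\ell_4-2$ and $Z=\tau/(ab)=W/(ab)-e/a-f/b+2$. Then
\begin{equation}
\begin{gathered}
\av Z=WJ-\Sigma,\qquad\av{aZ}=\tfrac12(W-V)(f\ell_4)',\\
2r_3\av{Z/a}=(eW-2r_3f)(WJ)'-2e+4r_3\ell_3 .
\end{gathered}
\end{equation}
From $P/a^2=e/a-r_3/a^2-1$ and its mirror image,
\begin{align}
\Big\langle\frac{2PQ}{a^2b^2}\Big\rangle
&=2efJ-2ef(WJ)'+2KJ'+2r_3r_4\Big\langle\frac1{a^2b^2}\Big\rangle+2-2\Sigma\nonumber\\
&=(W+V)J+W(V-W)J'+GWJ''-2\Sigma ,
\end{align}
again by (\ref{ode}). Using (\ref{PQ}), the other coefficients of $S$ can be written as
\begin{align}
S_3&=\frac{2r_3}a+Z\Big(e-a-\frac{2r_3}a\Big),\qquad
S_{33}=\bar a^2+2r_3-\frac{2r_3e}a+\frac{2r_3^2}{a^2},\\
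S_{34}&=\frac{W^2}{ab}+\Big[-2W\frac{\bar a}a+\frac{\bar a^2b+2r_3\bar b}a+\text{mirror image}\Big].
\end{align}
The two terms shown in the square bracket average to $n_3(W,V)$ of eq.~(\ref{n}). Denoting its mirror image by $n_4$, we arrive at
\begin{align}
N_0&=1-\Sigma+V(WJ)'-W^2J'+GWJ'',\label{N0}\\
N_3&=e(2-\Sigma)-2r_3\ell_3-\tfrac12(W-V)(f\ell_4)'+2r_3f(WJ)'-eW^2J',\\
N_{33}&=\tfrac13(e^2+11r_3)-2r_3e\ell_3,\label{N33}\\
N_{34}&=W^2J+n_3(W,V)+n_4(W,V).\label{N34}
\end{align}

For the interference we use $1/(a\bar a)=(1/a+1/\bar a)/e$ and its mirror image. The two forms of $\tau$ in (\ref{PQ}) give $\av{\tau/(ab)}=WJ-\Sigma$ and $\av{\tau/(a\bar b)}=\Sigma-V\bar J$. Hence
\begin{equation}
\Big\langle\frac\tau{a\bar ab\bar b}\Big\rangle=\frac{2(WJ-V\bar J)}{ef}.
\end{equation}
Next we write $\tau^2$ as the product of those two forms and use $(\bar ab+a\bar b)(ab+\bar a\bar b)=a\bar a(b^2+\bar b^2)+b\bar b(a^2+\bar a^2)$. This gives
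\begin{align}
\Big\langle\frac{\tau^2}{a\bar ab\bar b}\Big\rangle
&=-\frac{2WV(J+\bar J)}{ef}+2WJ+2V\bar J-2\Sigma\nonumber\\
&=\frac{2(W^2J+V^2\bar J)}{ef}-2\Sigma .
\end{align}
Lastly, the reflection $\vec p_4\to-\vec p_4$ exchanges $b\leftrightarrow\bar b$ and $W\leftrightarrow V$ and reverses the sign of $\tau$. It therefore maps $\av{S_{34}}$ to $\av{\tilde S_{34}}$. Altogether,
\begin{align}
\tilde N_0&=1+\frac V{ef}(V\bar J-WJ),\\
\tilde N_3&=2r_3\ell_3+\tfrac12(W-V)(f\ell_4)'+\frac{2r_3}e(V\bar J-WJ),\\
\tilde N_{33}&=\tfrac16(e^2-10r_3)+\frac{4r_3^2\ell_3}e,\label{Nt33}\\
\tilde N_{34}&=V^2\bar J+n_3(V,W)+n_4(V,W).\label{Nt34}
\end{align}
Eqs.~(\ref{N0})--(\ref{Nt34}) and their mirror images combine into eq.~(\ref{rho}).

\begin{thebibliography}{99}
\bibitem{DM} A.~Dedes and S.~Moretti, Eur.\ Phys.\ J.\ {\bf C10} (1999) 515, hep-ph/9904491.
\bibitem{DKM1} A.~Djouadi, J.L.~Kneur and G.~Moultaka, Phys.\ Rev.\ Lett.\ {\bf 80} (1998) 1830.
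\bibitem{DKM2} A.~Djouadi, J.L.~Kneur and G.~Moultaka, Nucl.\ Phys.\ {\bf B569} (2000) 53, hep-ph/9903218.
\bibitem{short} A.~Dedes and S.~Moretti, Phys.\ Rev.\ {\bf D60} (1999) 015007.
\bibitem{BBS} G.~B\'elanger, F.~Boudjema and K.~Sridhar, Nucl.\ Phys.\ {\bf B568} (2000) 3, hep-ph/9904348.
\bibitem{CKO} S.~Chang, C.~Kilic and T.~Okui, arXiv:1105.1332.
\bibitem{Budge} L.~Budge, J.M.~Campbell, G.~De Laurentis, R.K.~Ellis and S.~Seth, arXiv:2002.04018, Appendix C.
\bibitem{LY} G.~Lin and G.~Yang, arXiv:2211.01386.
\bibitem{auto} S.~Frixione et al., JHEP {\bf 12} (2019) 008.
\bibitem{LLS} R.N.~Lee, A.A.~Lyubyakin and V.A.~Stotsky, arXiv:2010.15430.
\bibitem{DD} A.I.~Davydychev and R.~Delbourgo, hep-th/0311075, and references therein.
\bibitem{angular} W.~Beenakker, H.~Kuijf, W.L.~van Neerven and J.~Smith, Phys.\ Rev.\ {\bf D40} (1989) 54; G.~Somogyi, J.\ Math.\ Phys.\ {\bf 52} (2011) 083501.
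\bibitem{Mastrolia} P.~Mastrolia, Phys.\ Lett.\ {\bf B678} (2009) 246.
\bibitem{TW} L.N.~Trefethen and J.A.C.~Weideman, SIAM Rev.\ {\bf 56} (2014) 385.
\bibitem{ABW} L.~Adams, C.~Bogner and S.~Weinzierl, J.\ Math.\ Phys.\ {\bf 54} (2013) 052303.
\bibitem{BKPSZ} W.~Beenakker, M.~Kr\"amer, T.~Plehn, M.~Spira and P.M.~Zerwas, Nucl.\ Phys.\ {\bf B515} (1998) 3.
\end{thebibliography}

\end{document}
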